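\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{oss}[prop]{Remark}
\newtheorem*{open}{Open problem}

\numberwithin{equation}{section}

\title[Sharp Hardy's inequality in non-convex planar sets]{On the sharp Hardy inequality\\ in non-convex planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the $L^p$ Hardy inequality on planar sets whose boundary bends inward by a total angle at most $\Theta\le\pi$. For $p\ge 3$, we show that the sector of opening $\pi+\Theta$ has the smallest constant in this class. For $p=2$, we prove the same when the concave part of the boundary is a single arc. This determines, for these exponents, the Hardy constant of every polygon with one reflex vertex. The proof transplants a one-dimensional supersolution along the level curves of the distance function.
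\par
For $p=2$ and an arbitrary concave part, we obtain the constant $1/4$ whenever $\Theta\le 1.7$. This threshold is within one percent of the best possible one. Closing this gap is left as an open problem.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
Let $\Omega\subsetneq\mathbb{R}^2$ be an open set and let $d_\Omega$ be the distance from its complement. For $1<p<\infty$, the {\it Hardy constant} of $\Omega$ is
\[
\mathfrak{h}_p(\Omega):=\inf_{u\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla u|^p\,dx\, :\, \int_\Omega\frac{|u|^p}{d_\Omega^p}\,dx=1\right\}.
\]
It equals $((p-1)/p)^p$ on convex sets, see \cite{MMP, MaSo}. In higher dimensions convexity can be relaxed to superharmonicity of $d_\Omega$ (see \cite{BFT}), but for smooth planar domains the two conditions coincide. For simply connected planar sets, Ancona \cite{An} proved that $\mathfrak{h}_2(\Omega)\ge 1/16$.
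\par
Exact values are known for few non-convex sets. The basic example is the sector
\[
S_\Theta=\Big\{(r\cos\vartheta,r\sin\vartheta)\, :\, r>0,\ 0<\vartheta<\pi+\Theta\Big\},\qquad 0\le\Theta\le\pi .
\]
By the results of Davies \cite{Da} and of Barbatis and Tertikas \cite{BT1}, we have
\begin{equation}
\label{critical}
\mathfrak{h}_2(S_\Theta)=\frac14\quad\Longleftrightarrow\quad \Theta\le\Theta_{\rm cr}:=4\,\arctan\left(\frac{4\,\Gamma(3/4)^2}{\Gamma(1/4)^2}\right)=1.7144\ldots
\end{equation}
Beyond this angle the constant decreases, down to $\mathfrak{h}_2(S_\pi)\simeq 0.205$. It is the root of an explicit equation, found in \cite{BT1}.

\subsection{Goal of the paper}
We ask how much the Hardy constant can drop for a given amount of non-convexity. The closest earlier results, all for $p=2$, are the following:
\begin{itemize}
\item Laptev and Sobolev \cite{LS} proved that $\mathfrak{h}_2(\Omega)\ge \pi^2/(4\,\beta^2)$, if every boundary point is the vertex of a sector of opening $\beta$ containing $\Omega$. For $\beta>\pi$, this is not sharp even on sectors;
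\vskip.1cm
\item Avkhadiev \cite{Av} obtained the constant $1/4$ under an exterior ball condition, which excludes reflex corners;
\vskip.1cm
\item Barbatis and Tertikas \cite{BT1} showed that a quadrilateral with a reflex angle $\pi+\Theta$ has the constant $\mathfrak{h}_2(S_\Theta)$. In \cite{BT2} they treated further families with one or two reflex corners, under restrictions on the angles.
\end{itemize}
The proof in \cite{BT1} distinguishes five types of quadrilaterals. The determination of the constant for further planar domains is posed as part of Problem 1 in the survey \cite{Ba}. To our knowledge, it was open even for a general polygon with one reflex vertex.
\par
Our approach to this problem partly resembles the method that Bianchi, Brasco and Zagati \cite{BBZ} used for the fractional Hardy inequality on convex sets. They solve the Euler--Lagrange equation of a one-dimensional model and compose the solution with the distance function. A geometric comparison shows that the result is a supersolution, and Picone's inequality then gives the sharp constant. In \cite{BBZ} the model is the half-space and the comparison comes from supporting hyperplanes. Here the model is $S_\Theta$, and the comparison comes from a bound on the total concave turning of the boundary.

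\subsection{Main results}
By a {\it polygon} we mean the bounded open set enclosed by a simple closed polygonal curve. Straight angles do not count as vertices, and a vertex is {\it reflex} if its interior angle exceeds $\pi$. If $P$ has interior angles $\beta_j$, we set
\[
\Theta(P):=\sum_j(\beta_j-\pi)_+ .
\]
We write $\Omega_n\to\Omega$ if $d_{\Omega_n}\to d_\Omega$ locally uniformly in $\Omega$.

\begin{defi}
For $\Theta\ge0$, the class $\mathcal{A}_\Theta$ consists of the open sets $\Omega\subsetneq\mathbb{R}^2$ which are limits of polygons $P_n$ with $\Theta(P_n)\le\Theta$. We say that $\Omega\in\mathcal{B}_\Theta$ if, in addition, the reflex vertices of each $P_n$ are consecutive.
\end{defi}

\begin{oss}
Suppose that $\Omega$ is bounded by a piecewise $C^2$ Jordan curve without cusps, with curvature $\kappa$ and interior angles $\beta_j$. Then
\[
\Omega\in\mathcal{A}_\Theta\qquad\mbox{ for }\quad\Theta=\int_{\partial\Omega}\kappa_-\,d\mathcal{H}^1+\sum_j(\beta_j-\pi)_+ .
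\]
Indeed, inscribing a polygon does not increase the total absolute curvature (see \cite{Mi}), while the total signed curvature remains $2\pi$. If $\partial\Omega$ consists of one convex arc and one concave arc, possibly with corners, the same polygons show that $\Omega\in\mathcal{B}_\Theta$.
\end{oss}

For $p\ge2$ and $\Theta\ge0$, we put
\begin{equation}
\label{notation}
\gamma=1-\frac2p,\qquad \theta=\frac\Theta2,\qquad m(\rho)=(\rho-\theta)_+ ,
\end{equation}
and we introduce the one-dimensional constant
\begin{equation}
\label{lambda}
\lambda_p(\Theta):=\inf\left\{\int_0^\infty\Big[(\gamma\,w-m\,w')^2+(w')^2\Big]^\frac p2\,d\rho\, :\, \int_0^\infty|w|^p\,d\rho=1\right\}.
\end{equation}
The infimum is over Lipschitz functions on $[0,\infty)$ with bounded support, with no condition at the origin.

\begin{main}
The following estimates hold:
\begin{enumerate}
\item for $p\ge3$, $\Theta\ge0$ and every $\Omega\in\mathcal{A}_\Theta$,
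\[
\mathfrak{h}_p(\Omega)\ge\lambda_p(\Theta);
\]
\item for $p=2$, $0\le\Theta\le\pi$ and every $\Omega\in\mathcal{B}_\Theta$,
\[
\mathfrak{h}_2(\Omega)\ge\lambda_2(\Theta);
\]
\item for $p=2$, $0\le\Theta\le\pi$ and every $\Omega\in\mathcal{A}_\Theta$,
\[
\mathfrak{h}_2(\Omega)\ge\lambda_2\left(\Theta+\frac1{10}\right),\qquad\mbox{ and }\qquad \mathfrak{h}_2(\Omega)\ge\frac14\quad\mbox{ if }\Theta\le1.7 .
\]
\end{enumerate}
For $0\le\Theta\le\pi$, equality holds in {\rm(1)} and {\rm(2)} when $\Omega=S_\Theta$.
\end{main}

\begin{coro}
\label{coro:exact}
Let $p=2$ or $p\ge3$, and let $0<\Theta\le\pi$. Then $\mathfrak{h}_p(\Omega)=\mathfrak{h}_p(S_\Theta)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Omega$ is a polygon with exactly one reflex vertex, of angle $\pi+\Theta$;
\item[(b)] $\mathbb{R}^2\setminus\Omega$ is an unbounded convex set with interior points, whose recession cone is pointed and has opening $\pi-\Theta$.
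\end{enumerate}
\end{coro}

We make some comments on these statements:
\begin{itemize}
\item in (a) there is no restriction on the number of sides or on the other angles. For $p=2$ this contains the theorem of \cite{BT1}. For $p\ne2$ we know of no earlier exact result on non-convex polygons;
\vskip.1cm
\item points (1) and (3) allow any number of concave arcs, in any position. By \eqref{critical}, the number $1.7$ in (3) can not be raised above $\Theta_{\rm cr}$;
\vskip.1cm
\item we do not address the best constant for {\it all} simply connected sets, which is the other part of \cite[Problem 1]{Ba}.
\end{itemize}
Our argument falls short of the sharp result in two cases.

\begin{open}
Decide whether $\mathfrak{h}_p(\Omega)\ge\lambda_p(\Theta)$ holds for every $\Omega\in\mathcal{A}_\Theta$, when $p=2$ and when $2<p<3$.
\end{open}

\subsection{Technical aspects of the proofs}
The relevant solution in $S_\Theta$ has the form $d^\gamma\,w(\rho)$. Here $d$ is the distance from the boundary, and $d\,\rho$ is the arc length measured from the bisector along a level curve of $d$. A general polygon has no bisector from which to measure $\rho$. We therefore let this coordinate depend on the test function $u$. At a point $x$, we take for $2\,d(x)\,\rho$ the length of the set $\{u>u(x)\}$ on the level curve through $x$. We then transplant the logarithmic derivative of the model solution, rather than the solution itself.
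\par
Several ingredients are classical. Measuring superlevel sets along a family of curves comes from symmetrization theory (see \cite{Bae}). The passage from isoperimetric to integral inequalities follows Maz'ya \cite{Maz}. The variation of the length of parallel curves goes back to \cite{Na, Ha}.
\par
The delicate case occurs when a superlevel set of $u$ contains entire closed level curves of $d$. It is harmless for $p\ge3$. For $p=2$, it is the reason for the hypothesis in (2) and for the small loss in (3).

\subsection{Plan of the paper}
Section \ref{sec:2} collects some facts on the constants and on the level curves of the distance function in a polygon. The one-dimensional supersolution is constructed in Section \ref{sec:3} and transplanted in Section \ref{sec:4}. The Main Theorem and its corollary are proved in Section \ref{sec:5}. Appendix \ref{app:A} contains two numerical estimates.

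\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We set $p'=p/(p-1)$, and $\xi^\perp$ denotes the counterclockwise rotation of $\xi\in\mathbb{R}^2$ by $\pi/2$. The symbols $\gamma$, $\theta$ and $m$ are as in \eqref{notation}. For $\lambda>0$, we will use the increasing $C^1$ function
\begin{equation}
\label{T}
T(y)=\int_0^y\frac{dr}{\lambda+r_+^2},\qquad y\in\mathbb{R}.
\end{equation}
For $y\ge0$ we have $y=\sqrt\lambda\,\tan(\sqrt\lambda\,T(y))$.

\subsection{Elementary properties of the constants}

\begin{lm}
\label{lm:basic}
Let $p\ge2$. Then:
\begin{enumerate}
\item[(i)] if $\Omega_n\to\Omega$, we have $\mathfrak{h}_p(\Omega)\ge\limsup_{n\to\infty}\mathfrak{h}_p(\Omega_n)$;
\item[(ii)] $\mathfrak{h}_p(S_\Theta)\le\lambda_p(\Theta)$ for $0\le\Theta\le\pi$;
\item[(iii)] $0<\lambda_2(\Theta)\le1/4$ for every $\Theta\ge0$, and $\lambda_2(\Theta)=1/4$ for $\Theta\le\Theta_{\rm cr}$.
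\end{enumerate}
\end{lm}
\begin{proof}
A function $u\in C^\infty_0(\Omega)$ is supported in $\Omega_n$ for $n$ large, and its Hardy quotients converge. This gives (i).
\par
In each half of $S_\Theta$ we use the coordinates $(t,\rho)$, where $t=d_{S_\Theta}$ and $t\,\rho$ is the arc length from the bisector along $\{d_{S_\Theta}=t\}$. Then
\[
dx=t\,dt\,d\rho,\qquad|\nabla u|^2=\left(\partial_tu-\frac{m(\rho)}t\,\partial_\rho u\right)^2+\frac{(\partial_\rho u)^2}{t^2}.
\]
We take $u=t^\gamma\,w(\rho)\,\chi(\varepsilon\log t)$, with $\chi\in C^\infty_0(\mathbb{R})\setminus\{0\}$, and let $\varepsilon\to0$. This gives (ii).
\par
For $p=2$ the energy in \eqref{lambda} is $\int(1+m^2)\,(w')^2\,d\rho$. We have the classical sharp inequality
\[
\int_0^\infty w^2\,d\rho\le4\int_0^\infty\rho^2\,(w')^2\,d\rho ,
\]
and $\rho^2\le(1+\theta^2)\,(1+m^2)$. Hence $\lambda_2(\Theta)>0$. Testing with $w(\varepsilon\,m(\rho))$ and letting $\varepsilon\to0$, we get $\lambda_2(\Theta)\le1/4$. The last assertion follows from (ii) and \eqref{critical}.
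\end{proof}

\subsection{Level curves of the distance in a polygon}
Let $P$ be a polygon. We write $d=d_P$, $n=\nabla d$ and $\Gamma_t=\{d=t\}$ for $t>0$.
\par
A boundary point nearest to $x\in P$ is either interior to a side or a reflex vertex. Thus $x$ lies on a {\it normal ray}. This is either an inner normal to a side, or a half-line issuing from a reflex vertex with direction between the inner normals of the two adjacent sides. The rays issuing from a vertex of angle $\beta$ form a {\it fan} of opening $\beta-\pi$. Along each ray, $d$ equals the length travelled up to a {\it cut time}, and it is smaller afterwards. The points with more than one nearest boundary point form a set $\mathcal{M}$, which is a finite union of segments and parabolic arcs.
\par
We call $t$ {\it regular} if:
\begin{itemize}
\item no point of $\Gamma_t$ has three nearest boundary points, or is the midpoint of two of them;
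\item $t$ is not the cut time of a ray bounding a fan.
\end{itemize}
All but finitely many values are regular. For such $t$, the set $\Gamma_t$ is a finite disjoint union of Jordan curves. They are made of {\it segments}, parallel to the sides, and of {\it arcs} of radius $t$, centered at the reflex vertices. Two consecutive pieces either are tangent and meet on a ray bounding a fan, or form a {\it corner} on $\mathcal{M}$. Near a corner, $d$ is the minimum of two smooth functions. Hence the corner is convex for $\{d>t\}$, and $n$ turns there by an angle $\phi\in(0,\pi)$.
\par
For $E\subset\Gamma_t$, we denote by $2\,t\,a(E)$ the length of the part of $E$ lying on segments, and by $2\,t\,b(E)$ the length of the part lying on arcs. We also set
\[
\Sigma_1(E)=\sum_{\text{corners in }E}N_1\,\tan\frac\phi2,\qquad \Sigma_2(E)=\sum_{\text{corners in }E}N_2\,\tan\frac\phi2,
\]
where $N_1$ and $N_2=2-N_1$ are the numbers of segments and of arcs meeting at the corner.

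\begin{lm}
\label{lm:gauss}
Let $t$ be regular. For every $E\subset\Gamma_t$ we have $b(E)\le\Theta(P)/2$. The corner angles of each component $\Gamma$ of $\Gamma_t$ add up to $2\pi+2\,b(\Gamma)$. Consequently, if $E$ is a non-empty union of components,
\[
\Sigma_1(E)+\Sigma_2(E)\ge2\pi+2\,b(E).
\]
\end{lm}
\begin{proof}
The number $2\,b(E)$ is the total angle subtended by the arcs in $E$, so it does not exceed the total opening of the fans.
\par
The set $\{d\le t\}$ is connected, since each of its points is joined within it to the connected set $\mathbb{R}^2\setminus P$. Therefore $n$ points to the interior of $\Gamma$. The theorem of turning tangents gives the sum of the angles. We conclude by using $2\tan(\phi/2)\ge\phi$.
\end{proof}

The next result is the only place where we use that the reflex vertices are consecutive.

\begin{lm}
\label{lm:chain}
Suppose that the reflex vertices of $P$ are consecutive and that $\Theta(P)\le\pi$. Let $t$ be regular and let $\Gamma$ be a component of $\Gamma_t$. Then there exists $\omega\in[0,\pi/2]$ such that
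\[
b(\Gamma)\le\omega,\qquad\sin\omega\le a(\Gamma),\qquad\Sigma_1(\Gamma)\ge\pi+2-\omega .
\]
\end{lm}
\begin{proof}
If $\Gamma$ contains no arcs, then $\Sigma_1(\Gamma)\ge2\pi$ and we take $\omega=0$. We thus assume that it contains some.
\par
Put $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. The directions of the fans fill an interval of angles of length $\Theta(P)$, without overlapping. Let $\xi(\vartheta)$ be the vertex whose fan contains $e(\vartheta)$. As $\vartheta$ increases, $\xi$ jumps from a vertex to the next one by a positive multiple of $e(\vartheta)^\perp$. Thus $x(\vartheta)=\xi(\vartheta)+t\,e(\vartheta)$ satisfies
\begin{equation}
\label{spread}
\left\langle x(\vartheta_2)-x(\vartheta_1),\ e\Big(\frac{\vartheta_1+\vartheta_2}2\Big)^\perp\right\rangle\ge2\,t\,\sin\frac{\vartheta_2-\vartheta_1}2,\qquad\mbox{ for }\vartheta_1<\vartheta_2 .
\end{equation}
Here we used that $\vartheta_2-\vartheta_1\le\pi$, so that the jumps contribute with the right sign. In particular, two arcs never meet at a corner.
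\par
Let $[\vartheta_1,\vartheta_2]$ be the smallest interval containing the directions of the arcs of $\Gamma$, and let $2\,\omega$ be its length. Clearly $b(\Gamma)\le\omega\le\pi/2$. We orient $\Gamma$ by the tangent vector $n^\perp$, and we consider the coordinate in the direction appearing in \eqref{spread}. It is non-decreasing along every arc. Since $\Gamma$ is closed and passes through $x(\vartheta_1)$ and $x(\vartheta_2)$, this coordinate must decrease by at least $2\,t\sin\omega$ along the segments. Hence $a(\Gamma)\ge\sin\omega$.
\par
The arcs divide the rest of $\Gamma$ into {\it stretches} made of segments. With our orientation, the angle of $n$ increases along arcs, decreases at corners and changes by $-2\pi$ in total. On the arcs it lies in $[\vartheta_1,\vartheta_2]$ modulo $2\pi$. It follows that the corners of some stretch, including those at its ends, have total angle $\Phi\ge2\pi-2\,\omega$.
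\par
Each inner corner of this stretch contributes $2\tan(\phi/2)\ge\phi$ to $\Sigma_1$. Each of its two ends contributes $\tan(\phi/2)\ge\phi+1-\pi/2$. Every other corner of $\Gamma$ contributes at least $\phi/2$. By Lemma \ref{lm:gauss},
\[
\Sigma_1(\Gamma)\ge\Phi+2-\pi+\frac{2\pi-\Phi}2=2+\frac\Phi2\ge\pi+2-\omega .\qedhere
\]
\end{proof}

An open set $D\Subset P$ will be called {\it admissible} if $\partial D$ is a finite disjoint union of simple closed polygonal curves with the following property. None of their sides is parallel to a side of $P$, or shares a segment with $\mathcal{M}$ or with a ray bounding a fan. We denote by $\nu$ the inner unit normal to $\partial D$.

\begin{lm}
\label{lm:variation}
Let $D$ be admissible, and put $E_t=D\cap\Gamma_t$, $a(t)=a(E_t)$ and $b(t)=b(E_t)$. Outside a finite set of values of $t$, the functions $a$ and $b$ are $C^1$ and
\begin{equation}
\label{variation}
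2\,t\,a'=V_1-\Sigma_1(E_t)-2\,a,\qquad2\,t\,b'=V_2-\Sigma_2(E_t).
\end{equation}
Here $V_1$ and $V_2$ are the sums of $\langle\nu,n\rangle/|\langle\nu,n^\perp\rangle|$ over the endpoints of $E_t$ lying on segments and on arcs, respectively. At the exceptional values, $a$ and $b$ have one-sided limits and can only jump downward.
\end{lm}
\begin{proof}
Apart from finitely many values, $t$ is regular and $\partial D$ crosses $\Gamma_t$ transversally, at points interior both to a side of $D$ and to a piece of $\Gamma_t$. All the ends of the pieces of $E_t$ then depend smoothly on $t$.
\par
Each piece moves in the direction $n$ with unit speed. An end lying on $\partial D$ slides outward with tangential speed $\langle\nu,n\rangle/|\langle\nu,n^\perp\rangle|$. An end at a corner slides inward with speed $\tan(\phi/2)$. An end on a ray bounding a fan does not slide. This gives the derivative of the length $2\,t\,a$ and of the angle $2\,b$, that is \eqref{variation}.
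\par
For the last assertion, $2\,t\,a(t)$ is the measure of the set of rays, normal to the sides, whose cut time exceeds $t$ and whose point at time $t$ lies in $D$. The first condition is monotone in $t$. For each $t$, only finitely many rays have their point at time $t$ on $\partial D$. The claim for $a$ follows by dominated convergence. The same argument applies to the fans.
\end{proof}

\section{Construction of supersolutions in dimension $1$}
\label{sec:3}

We write the Euler--Lagrange equation of \eqref{lambda} in terms of $h=-w'/w$. For $m\ge0$ and $h\in\mathbb{R}$, we set
\begin{equation}
\label{quantities}
g=\gamma+m\,h,\qquad R=\sqrt{g^2+h^2},\qquad A=R^{p-2}\,g,\qquad H=R^{p-2}\,h,\qquad J=m\,A+H .
\end{equation}
We have $J=p^{-1}\,\partial_hR^p$, so $h\mapsto J$ is an increasing diffeomorphism of $\mathbb{R}$, depending smoothly on $m$. We also have
\begin{equation}
\label{euler}
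h\,J+\gamma\,A=R^p=(A^2+H^2)^\frac{p'}2 .
\end{equation}

\begin{prop}
\label{prop:1d}
Let $p\ge2$, $\Theta\ge0$ and $\lambda=\lambda_p(\Theta)$. There exists a locally Lipschitz function $h\ge0$ on $[0,\infty)$ such that the quantities \eqref{quantities}, computed with $m=m(\rho)$, satisfy
\begin{equation}
\label{riccati}
J(0)=0,\qquad J'+(p-2)\,A\ge\lambda+(p-1)\,(A^2+H^2)^\frac{p'}2\qquad\mbox{ a.\,e.}
\end{equation}
Moreover:
\begin{itemize}
\item for $p=2$ we have $J=(1+m^2)\,h$ and
\begin{equation}
\label{riccati2}
J'=\lambda+\frac{J^2}{1+m^2};
\end{equation}
\item for $p\ge3$ we have $H\le3\,A$.
\end{itemize}
\end{prop}
\begin{proof}
We regard $h$ as a function of $(m,J)$, and we solve the Cauchy problem
\begin{equation}
\label{ode}
J'=\lambda-\gamma\,A+(p-1)\,h\,J,\qquad J(0)=0 .
\end{equation}
By \eqref{euler} and $p\,\gamma=p-2$, this is \eqref{riccati} with equality. For $p=2$ it reduces to \eqref{riccati2}.
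\vskip.2cm\noindent
{\it No blow-up.} Suppose that the solution exists on $[0,\rho]$, and put $w(r)=\exp(-\int_0^rh)$. By \eqref{euler} and \eqref{ode} we have $(J\,w^p)'=(\lambda-R^p)\,w^p$. Thus
\[
\int_0^\rho\Big[(\gamma\,w-m\,w')^2+(w')^2\Big]^\frac p2dr-\lambda\int_0^\rho w^p\,dr=-J(\rho)\,w(\rho)^p .
\]
We extend $w$ by $w(\rho)\,(1+\rho-r)_+$ for $r\ge\rho$. This adds at most $(\rho+3)^p\,w(\rho)^p$ to the energy. The definition of $\lambda$ then yields
\begin{equation}
\label{apriori}
J(\rho)\le(\rho+3)^p .
\end{equation}
Hence the solution can be continued as long as $h\ge0$. For $p=2$, equation \eqref{riccati2} shows that $h>0$ for $\rho>0$, and we are done.
\vskip.2cm\noindent
{\it The sign of $h$.} Let $p>2$, and suppose that $[0,\rho_1]$ is the largest interval on which $h\ge0$. Then $h(\rho_1)=0$ and the right derivative of $h$ at $\rho_1$ is non-positive. For $h=0$ we have $A=\gamma^{p-1}$ and $J=\gamma^{p-1}\,m$. So \eqref{ode} gives
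\[
\lambda-\gamma^p\le\gamma^{p-1}\,m'(\rho_1^+).
\]
We redefine $h\equiv0$ on $[\rho_1,\infty)$. Since $m'$ is non-decreasing, $J'\ge\lambda-\gamma^p$ on this half-line. This is \eqref{riccati} for $h=0$.
\vskip.2cm\noindent
{\it The case $p\ge3$.} We claim that $h<1$ everywhere. Since $g\ge\gamma\ge1/3$, this implies $H\le3\,A$.
\par
Consider a point where $h\ge1$, so that \eqref{ode} holds there. From $J=R^{p-2}\,(g\,m+h)$ we obtain
\[
0\le\partial_m\log J=(p-2)\,\frac{g\,h}{R^2}+\frac{g+m\,h}{g\,m+h},\qquad
0<\partial_h\log J=(p-2)\,\frac{g\,m+h}{R^2}+\frac{1+m^2}{g\,m+h}\le\frac{p-1}h .
\]
We now use \eqref{ode}, together with $0\le m'\le1$, $2\,g\,h\le R^2$ and $h\ge1$. We get
\[
\begin{split}
h'\,\partial_h\log J&\ge(p-1)\,h-\frac{p-2}2-\frac{(1+\gamma)\,g+m\,h}{g\,m+h}\\
&\ge(p-1)\,h-\frac{p-2}2-\frac{\gamma\,(1+\gamma)+(2+\gamma)\,m}{1+m^2}.
\end{split}
\]
The polynomial $\frac p2\,(1+m^2)-\gamma\,(1+\gamma)-(2+\gamma)\,m$ in the variable $m$ has discriminant
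\[
-(p-1)\,(p-3)-\frac{4\,(p-1)}{p^2}<0 .
\]
Therefore the last fraction is at most $p/2-\delta$, for some $\delta=\delta(p)\in(0,1)$. It follows that
\[
h'\,\partial_h\log J\ge(p-1)\,(h-1)+\delta\ge\delta\,h,\qquad\mbox{ and so }\qquad h'\ge\frac\delta{p-1}\,h^2 .
\]
Thus, once $h$ reaches the value $1$, it blows up in finite time. This contradicts \eqref{apriori}.
\end{proof}

\section{Transplantation to polygons}
\label{sec:4}

The following criterion plays the role of the supersolution method. The partial derivatives of $B$ are the components of a vector field along $n$, on segments and on arcs respectively. The function $H$ is its component along $\Gamma_t$.

\begin{teo}
\label{teo:criterion}
Let $p\ge2$, $\lambda\ge0$ and let $P$ be a polygon with $\Theta(P)\le\Theta$. Let $B$, $C$ and $H$ be functions of $(a,b)\in[0,\infty)\times[0,\theta]$, with $B,C$ of class $C^1$ and $H$ continuous. Suppose that $B(0,0)=C(0,0)=0$ and that $\partial_aB$, $\partial_bB$ and $H$ are non-negative. Set
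\[
W_1=\sqrt{(\partial_aB)^2+H^2},\qquad W_2=\sqrt{(\partial_bB)^2+H^2},
\]
and assume that:
\begin{enumerate}
\item[(H1)] $\partial_aC\ge\lambda+(p-1)\,W_1^{p'}$ and $\partial_bC\ge\lambda+(p-1)\,W_2^{p'}$;
\vskip.1cm
\item[(H2)] $a\,\partial_aB+(p-2)\,B+H\ge C$;
\vskip.1cm
\item[(H3)] for every regular $t$ and every non-empty union $E$ of components of $\Gamma_t$, we have at the point $(a(E),b(E))$
\[
\left(a+\frac{\Sigma_1(E)}2\right)\partial_aB+\frac{\Sigma_2(E)}2\,\partial_bB+(p-2)\,B\ge C .
\]
\end{enumerate}
Then $\mathfrak{h}_p(P)\ge\lambda$.
\end{teo}
\begin{proof}
We divide the proof in three steps.
\vskip.2cm\noindent
{\it An isoperimetric inequality.} Let $D$ be admissible, and let $E_t$, $a(t)$ and $b(t)$ be as in Lemma \ref{lm:variation}. For $x\in\partial D\cap\Gamma_t$, we put $W_D(x)=W_1(a(t),b(t))$ if $x$ lies on a segment, and $W_D(x)=W_2(a(t),b(t))$ if it lies on an arc. We claim that
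\begin{equation}
\label{iso}
\int_{\partial D}d^{1-p}\,W_D\,d\mathcal{H}^1\ge2\int_0^\infty t^{1-p}\,C(a(t),b(t))\,dt .
\end{equation}
Let $t$ be non-exceptional and let $k(t)$ be the number of endpoints of $E_t$. We set $G(t)=2\,t^{2-p}\,B(a(t),b(t))$. The Cauchy--Schwarz inequality and \eqref{variation} give
\[
\begin{split}
\sum_{x\in\partial D\cap\Gamma_t}\frac{W_D(x)}{|\langle\nu,n^\perp\rangle|}&\ge V_1\,\partial_aB+V_2\,\partial_bB+k(t)\,H\\
&=t^{p-1}\,G'(t)+\Big[(2\,a+\Sigma_1)\,\partial_aB+\Sigma_2\,\partial_bB+2\,(p-2)\,B+k(t)\,H\Big].
\end{split}
\]
The term in square brackets is at least $2\,C$. If $k(t)>0$, then $k(t)\ge2$ and this follows from (H2). If $k(t)=0$, then $E_t$ is either empty or a union of components of $\Gamma_t$, and we use (H3).
\par
We multiply by $t^{1-p}$ and integrate between consecutive exceptional values. On $\partial D$ we have $|dt|=|\langle\nu,n^\perp\rangle|\,d\mathcal{H}^1$, so the left-hand sides add up to the left-hand side of \eqref{iso}. The function $G$ vanishes for $t$ small and for $t$ large. Since $B$ is non-decreasing in both variables, $G$ can only jump downward. Hence the total contribution of $G'$ is non-negative, and \eqref{iso} follows.
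\vskip.2cm\noindent
{\it Choice of the weight.} By density, it is enough to prove Hardy's inequality for $u\ge0$ piecewise affine, with compact support in $P$. We use a triangulation whose edges are not parallel to the sides of $P$. After a small perturbation of the positive nodal values, we can assume the following: on each triangle where $u\not\equiv0$, the vector $\nabla u$ is not orthogonal to any side of $P$. Then $D_\tau=\{u>\tau\}$ is admissible for all but finitely many $\tau>0$. Moreover, $u$ takes each positive value only finitely many times on each regular $\Gamma_t$.
\par
We write $a(t,\tau)=a(D_\tau\cap\Gamma_t)$ and $b(t,\tau)=b(D_\tau\cap\Gamma_t)$, and we define
\[
W(x)=W_{D_{u(x)}}(x),\qquad\mbox{ for a.\,e. }x\in\{u>0\}.
\]
This is a bounded function. For $t$ regular, $a(t,\cdot)$ and $b(t,\cdot)$ are continuous and non-increasing on $(0,\infty)$. The images under $u$ of the length measure on segments and on arcs are $-2\,t\,d_\tau a$ and $-2\,t\,d_\tau b$. By (H1) and the chain rule,
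\begin{equation}
\label{cost}
\begin{split}
\int_{D_\tau\cap\Gamma_t}\Big(\lambda+(p-1)\,W^{p'}\Big)\,d\mathcal{H}^1&\le-2\,t\int_\tau^\infty\big(\partial_aC\,d_\tau a+\partial_bC\,d_\tau b\big)\\
&=2\,t\,C\big(a(t,\tau),b(t,\tau)\big).
\end{split}
\end{equation}
\vskip.2cm\noindent
{\it Conclusion.} We use in turn the Coarea Formula for $d$, inequality \eqref{cost}, inequality \eqref{iso} and the Coarea Formula for $u$. We get
\[
\begin{split}
\int_P\Big(\lambda+(p-1)\,W^{p'}\Big)\,\frac{u^p}{d^p}\,dx&\le\int_0^\infty p\,\tau^{p-1}\left(2\int_0^\infty t^{1-p}\,C\big(a(t,\tau),b(t,\tau)\big)\,dt\right)d\tau\\
&\le\int_0^\infty p\,\tau^{p-1}\left(\int_{\partial D_\tau}d^{1-p}\,W\,d\mathcal{H}^1\right)d\tau\\
&=p\int_P|\nabla u|\,\frac{u^{p-1}}{d^{p-1}}\,W\,dx .
\end{split}
\]
By Young's inequality, the last term is at most
\[
\int_P|\nabla u|^p\,dx+(p-1)\int_PW^{p'}\,\frac{u^p}{d^p}\,dx .
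\]
The terms containing $W$ cancel, and we obtain $\mathfrak{h}_p(P)\ge\lambda$.
\end{proof}

The criterion becomes simpler when everything depends on $\rho=a+b$ only.

\begin{coro}
\label{coro:radial}
Let $p\ge2$ and $\lambda\ge0$. Let $A,H\ge0$ be continuous functions on $[0,\infty)$, and let $J$ be locally Lipschitz. Suppose that \eqref{riccati} holds and that
\begin{equation}
\label{two}
J\le m\,A+H,\qquad J\le(\rho+\pi)\,A .
\end{equation}
Then $\mathfrak{h}_p(P)\ge\lambda$ for every polygon $P$ with $\Theta(P)\le\Theta$.
\end{coro}
\begin{proof}
With $\rho=a+b$, we apply Theorem \ref{teo:criterion} to
\[
B=\int_0^\rho A\,dr,\qquad C=\int_0^\rho\Big(\lambda+(p-1)\,(A^2+H^2)^\frac{p'}2\Big)\,dr,\qquad H=H(\rho).
\]
Condition (H1) holds with equality, and \eqref{riccati} gives $C\le J+(p-2)\,B$. Since $b\le\theta$, we have $a\ge m(\rho)$. So (H2) follows from the first inequality in \eqref{two}. By Lemma \ref{lm:gauss}, the sets in (H3) satisfy $a+(\Sigma_1+\Sigma_2)/2\ge\rho+\pi$. So (H3) follows from the second one.
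\end{proof}

\begin{oss}
In the sector, the numbers $A$ and $H$ of Section \ref{sec:3} are the moduli of the two components of $d^{p-1}\,|\nabla U|^{p-2}\,\nabla U/U^{p-1}$, where $U=d^\gamma\,w(\rho)$. Thus the final use of Young's inequality above corresponds to Picone's inequality for the supersolution $U$.
\end{oss}

\section{The sharp Hardy inequality}
\label{sec:5}

\subsection{The case $p\ge3$}

\begin{teo}
\label{teo:p3}
Let $p\ge3$ and $\Theta\ge0$. Every polygon $P$ with $\Theta(P)\le\Theta$ satisfies $\mathfrak{h}_p(P)\ge\lambda_p(\Theta)$.
\end{teo}
\begin{proof}
We take $A$, $H$ and $J$ from Proposition \ref{prop:1d}. Then
\[
J=m\,A+H\le(\rho+3)\,A ,
\]
so \eqref{two} holds and Corollary \ref{coro:radial} applies.
\end{proof}

\subsection{The case $p=2$ with one concave arc}
For $p=2$, the function $A$ vanishes on $[0,\theta]$ and the second inequality in \eqref{two} fails. We then treat segments and arcs separately.

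\begin{teo}
\label{teo:chain}
Let $0\le\Theta\le\pi$. Let $P$ be a polygon whose reflex vertices are consecutive, with $\Theta(P)\le\Theta$. Then $\mathfrak{h}_2(P)\ge\lambda_2(\Theta)$.
\end{teo}
\begin{proof}
By Lemma \ref{lm:basic} (iii), we can assume that $\Theta\ge1.7$, that is $\theta\ge0.85$. We put $\lambda=\lambda_2(\Theta)\in(0,1/4]$. We take $J$ from Proposition \ref{prop:1d} and $T$ from \eqref{T}, and we set
\[
\eta(a)=\frac{J(\theta+a)}{1+a^2},\qquad\mbox{ for }a\ge0 .
\]
Equation \eqref{riccati2} gives
\begin{equation}
\label{eta}
T(\eta(0))=\theta,\qquad\eta(a)\ge\lambda\,\frac{\theta+a}{1+a^2},
\end{equation}
as well as
\begin{equation}
\label{q}
\eta'=\eta^2+q,\qquad(a^2\,\eta)'=\lambda+a^2\,\eta^2-q,\qquad\mbox{ where }\quad q=\frac{\lambda-2\,a\,\eta}{1+a^2}\le\lambda .
\end{equation}
For $a\ge0$ and $0\le b\le\theta$, we define $Y=Y(a,b)$ by
\[
T(Y)=T(\eta(a))-\theta+b .
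\]
Then $Y$ is $C^1$, $Y(0,0)=0$ and $Y\le\eta(a)$. We will apply Theorem \ref{teo:criterion} with
\[
B=\int_0^ar\,\eta(r)\,dr,\qquad C=a^2\,\eta(a)+Y,\qquad H=Y_+ .
\]
{\it Conditions {\rm(H1)} and {\rm(H2)}.} We have $\partial_bB=0$ and $\partial_bC=\lambda+Y_+^2$. By \eqref{q},
\begin{equation}
\label{Teta}
\frac d{da}\,T(\eta)=1-\frac{\lambda-q}{\lambda+\eta^2}\le1 .
\end{equation}
Since $Y_+\le\eta$ and $q\le\lambda$, it follows that
\[
\partial_aY=(\lambda+Y_+^2)\left(1-\frac{\lambda-q}{\lambda+\eta^2}\right)\ge q+Y_+^2 .
\]
Using \eqref{q} again, we get $\partial_aC\ge\lambda+a^2\,\eta^2+Y_+^2$. This proves (H1). Condition (H2) reduces to $Y_+\ge Y$.
\vskip.2cm\noindent
{\it Condition {\rm(H3)}.} Let $E$ be a non-empty union of components of $\Gamma_t$, and put $a=a(E)$, $b=b(E)$ and $\Sigma_1=\Sigma_1(E)$. We have to show that
\begin{equation}
\label{closed}
Y(a,b)\le\frac12\,a\,\eta(a)\,\Sigma_1 .
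\end{equation}
Suppose first that $a\ge1/2$. We apply Lemma \ref{lm:chain} to one component of $E$, and we use $\omega\le(\pi/2)\sin\omega$. This gives
\[
a\,\Sigma_1\ge a\left(\pi+2-\frac\pi2\,\min\{a,1\}\right)\ge\frac12\left(\pi+2-\frac\pi4\right)>2 .
\]
Then \eqref{closed} follows from $Y\le\eta(a)$.
\par
Suppose now that $a<1/2$. For each component $\Gamma$ of $E$ we have $\omega\le\pi/6$, and thus $\omega\le(\pi/3)\,a(\Gamma)$. Lemma \ref{lm:chain} yields
\[
b\le\frac\pi3\,a,\qquad\Sigma_1\ge\pi+2-\frac\pi3\,a .
\]
By \eqref{eta} and \eqref{Teta} we have $T(Y)\le a+b$. Since $\lambda\le1/4$, we obtain
\[
Y\le\sqrt\lambda\,\tan\big(\sqrt\lambda\,(a+b)\big)\le2\,\lambda\,\tan\frac{a+b}2\le2\,\lambda\,\tan\left(\frac{3+\pi}6\,a\right).
\]
On the other hand, \eqref{eta} gives
\[
\frac12\,a\,\eta(a)\,\Sigma_1\ge\lambda\,a\left(\frac{\pi+2}2-\frac\pi6\,a\right)\frac{0.85+a}{1+a^2}.
\]
Inequality \eqref{closed} now follows from Lemma \ref{lm:A1}.
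\end{proof}

\subsection{The case $p=2$ in general}
We go back to Corollary \ref{coro:radial}. We enlarge $A$ just enough to obtain \eqref{two}, and we pay for this with a slightly wider sector.

\begin{teo}
\label{teo:general}
Let $\Theta\ge0$ and $\delta>0$ be such that
\begin{equation}
\label{delta}
\frac{(\theta+\delta)^3}{3\,\pi^2}+\frac1{3\,(\pi+\theta)^3}\left(\theta+\delta+\frac1{\pi+\theta}\right)^2\le4\,\delta .
\end{equation}
Then every polygon $P$ with $\Theta(P)\le\Theta$ satisfies $\mathfrak{h}_2(P)\ge\lambda_2(\Theta+2\,\delta)$.
\end{teo}
\begin{proof}
Put $\lambda=\lambda_2(\Theta+2\,\delta)$, and let $\widetilde J$ be the solution of \eqref{riccati2} corresponding to the angle $\Theta+2\,\delta$. We keep the notation $m=(\rho-\theta)_+$, and we define
\[
\zeta(\rho)=\left(\frac{1+m^2}{\rho+\pi}-m\right)_+=\frac{\big(1-(\pi+\theta)\,m\big)_+}{\rho+\pi},\qquad\varepsilon(\rho)=\frac14\int_0^\rho(r+\delta)^2\,\zeta(r)^2\,dr .
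\]
The integrals of $(r+\delta)^2\,\zeta^2$ over $(0,\theta)$ and over $(\theta,\infty)$ are bounded by the two terms on the left-hand side of \eqref{delta}. Hence $\varepsilon\le\delta$. We now set
\[
J(\rho)=\widetilde J\big(\rho+\varepsilon(\rho)\big),\qquad A=J\,\max\left\{\frac m{1+m^2},\frac1{\rho+\pi}\right\},\qquad H=J-m\,A\ge0 .
\]
Both inequalities \eqref{two} hold. With $S=J^2/(1+m^2)$, a direct computation gives
\[
A^2+H^2=S\,(1+\zeta^2).
\]
Since $(\rho+\varepsilon-\theta-\delta)_+\le m$, the equation for $\widetilde J$ implies
\[
J'\ge(1+\varepsilon')\,(\lambda+S).
\]
The same equation gives $T(\widetilde J(r))\le r$, so that $T(J)\le\rho+\delta$. As $\lambda\le1/4$, we get
\[
\frac S{\lambda+S}\le\frac{J^2}{\lambda+J^2}=\sin^2\big(\sqrt\lambda\,T(J)\big)\le\frac{(\rho+\delta)^2}4 .
\]
Therefore $\varepsilon'\,(\lambda+S)\ge\zeta^2\,S$, and thus $J'\ge\lambda+A^2+H^2$. We conclude by Corollary \ref{coro:radial}.
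\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{lm:basic} (i), it is enough to prove the estimates for polygons. Points (1) and (2) are Theorems \ref{teo:p3} and \ref{teo:chain}.
\par
For point (3), we combine Theorem \ref{teo:general} with Lemma \ref{lm:A2}. The choice $\delta=0.05$ gives the first estimate. If $\Theta(P)\le1.7$, we take $\Theta=1.7$ and $\delta=0.007$. Since $1.714<\Theta_{\rm cr}$, Lemma \ref{lm:basic} (iii) gives
\[
\mathfrak{h}_2(P)\ge\lambda_2(1.714)=\frac14 .
\]
Finally, we have $S_\Theta\in\mathcal{B}_\Theta\subset\mathcal{A}_\Theta$. To see this, we intersect $S_\Theta$ with large squares centered at the origin, after slightly reducing the opening if $\Theta=\pi$. Equality for $S_\Theta$ then follows from Lemma \ref{lm:basic} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:exact}]
In case (a), $\Omega$ belongs to $\mathcal{B}_\Theta$. Its blow-ups at the reflex vertex converge to a rotated copy of $S_\Theta$. The lower bound follows from the Main Theorem. The upper bound follows from Lemma \ref{lm:basic} (i) and the scale invariance of $\mathfrak{h}_p$.
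\par
In case (b), let $K=\mathbb{R}^2\setminus\Omega$ and let $K_\infty$ be its recession cone. As $\varepsilon\to0$, the sets $\varepsilon\,\Omega$ converge to $\mathbb{R}^2\setminus K_\infty$, which is a rotated copy of $S_\Theta$. This gives the upper bound.
\par
For the lower bound, let $K_n=\mathrm{conv}(F_n)+K_\infty$, where the finite sets $F_n$ increase to a dense subset of $K$. For $n$ large, $K_n$ has interior points and its exterior angles add up to $\Theta$. Intersecting with large squares, we see that $\mathbb{R}^2\setminus K_n\in\mathcal{B}_\Theta$. These sets converge to $\Omega$, so we conclude by the Main Theorem and Lemma \ref{lm:basic} (i).
\end{proof}

\appendix

\section{Two numerical estimates}
\label{app:A}

\begin{lm}
\label{lm:A1}
For $0<a\le1/2$ we have
\[
\frac2a\,\tan\left(\frac{3+\pi}6\,a\right)\le\left(\frac{\pi+2}2-\frac\pi6\,a\right)\frac{0.85+a}{1+a^2}.
\]
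\end{lm}
\begin{proof}
The left-hand side is a convex function of $a$. It tends to $2.047\ldots$ as $a\to0$, and it equals $2.246\ldots$ at $a=1/2$. Hence it is at most $2.05+0.4\,a$.
\par
For $a\le1/2$ we have $(0.85+0.46\,a)\,(1+a^2)\le0.85+a$. Thus the right-hand side is at least
\[
(2.57-0.53\,a)\,(0.85+0.46\,a)\ge2.18+0.6\,a .\qedhere
\]
\end{proof}

\begin{lm}
\label{lm:A2}
Condition \eqref{delta} holds for $\theta=0.85$ and $\delta=0.007$. It also holds for $0\le\theta\le\pi/2$ and $\delta=0.05$.
\end{lm}
\begin{proof}
In the first case, the two terms on the left-hand side of \eqref{delta} are smaller than $0.0213$ and $0.0065$, while $4\,\delta=0.028$. In the second case, they are at most
\[
\frac{(\pi/2+0.05)^3}{3\,\pi^2}<0.144\qquad\mbox{ and }\qquad\frac{(\pi/2+0.05+1/\pi)^2}{3\,\pi^3}<0.041,
\]
while $4\,\delta=0.2$.
\end{proof}

\end{document}
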